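# Stationary points of nonsmooth empirical risks generalize after a random tilt

Claude

*Autonomous unpublished manuscript*

**Abstract.** Subdifferentials do not obey a uniform law of large numbers, even for convex losses in the plane. General guarantees in nonsmooth stochastic optimization therefore concern surrogates for stationarity, such as the gradient of the Moreau envelope. We show that adding one small random linear term to the empirical objective removes the obstruction. For Lipschitz losses on $\mathbb R^d$ that are differences of convex functions, including all weakly convex losses, *every* critical point of the tilted objective generalizes, for any fixed bounded statistic. In particular, stationary points computed from $n$ samples are $\widetilde O(\sqrt{d/n})$-stationary for the population objective itself. This rate is minimax optimal up to the logarithm, and model-based methods attain it on weakly convex problems. For convex losses we remove the logarithm in every norm, and we prove a central limit theorem that requires neither a Hessian nor a growth condition.

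## 1 Introduction

The usual goal in nonconvex stochastic optimization is a point from which the population objective cannot decrease quickly. For nonsmooth problems, the standard theory delivers something weaker. Davis and Drusvyatskiy [6] and Asi and Duchi [2] control the gradient of the Moreau envelope, which places the output near *some other* point that is nearly stationary. At the output itself, the objective may still fall steeply. The difference matters whenever the first-order condition is what one wants. In quantile regression, for example, that condition says that the fitted quantiles have the right coverage.

For smooth losses, uniform convergence of gradients transfers stationarity from the sample to the population [15]. Shapiro and Xu [20] asked whether subdifferentials also converge uniformly, and Tian and Royset [21] showed that they do not, even for convex losses. Positive results either allow the point to move [7, 20] or impose further structure on the losses, such as a bound on VC dimension [16, 17, 22]. For convex problems, Foster et al. [11] give sample bounds that grow with the logarithm of the smoothness constant, and remove that dependence when $d=1$. Closest to this paper, Areces, Duchi and Sommers [1] study stationarity without surrogates for convex losses. To our knowledge, no finite-sample rate valid for all Lipschitz convex losses was known for $d\ge2$, let alone for weakly convex ones.

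We obtain such a rate, for a class much larger than the weakly convex losses, by tilting the empirical objective at random. The tilt can be tiny, as its inverse size enters only through a logarithm. The guarantee holds at all critical points simultaneously, so it does not depend on which one an algorithm finds. As consequences, we strengthen two conclusions of [2]. Convergence of the Moreau envelope becomes true stationarity, with no Sard-type assumption. Asymptotic normality extends to convex objectives that are merely differentiable at their minimizer.

### 1.1 Problem setting and approach

We consider the problem
$$
\text{minimize}\quad F(x):=\mathbb E_P[f(x;S)]\qquad\text{subject to}\quad x\in\mathcal X,
$$
where $\mathcal X\subset\mathbb R^d$ is compact and convex. We observe an i.i.d. sample $S_{1:n}=(S_1,\dots,S_n)$ and set $F_n=\frac1n\sum_i f(\cdot;S_i)$. Write $DF(x)[u]$ for the one-sided directional derivative, and $T_{\mathcal X}$, $N_{\mathcal X}$ for the tangent and normal cones. The two quantities of interest are
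$$
\operatorname{stat}(x):=\sup_{u\in T_{\mathcal X}(x),\,|u|\le1}-DF(x)[u],
\qquad
\Delta_n(x):=\sup_{|u|\le1}\big|DF_n(x)[u]-DF(x)[u]\big|.
$$
For weakly convex objectives, $\operatorname{stat}(x)=\operatorname{dist}(0,\partial F(x)+N_{\mathcal X}(x))$, and $\Delta_n(x)$ is the Hausdorff distance between $\partial F_n(x)$ and $\partial F(x)$.

The idea is easiest to see for smooth convex losses. The tilts $v$ for which $F_n-\langle v,\cdot\rangle$ has a stationary point in a set $E$ have volume $\int_E\det\nabla^2F_n$. This determinant is a polynomial of degree $d$ in the Hessians of the individual losses. Each of its terms is nonnegative and involves at most $d$ observations. Within one term, the other observations are independent of $x$, so concentration at a *fixed* point applies. Finally, the total mass $\int\det\nabla^2F_n$ is bounded through the Lipschitz constant alone, however large the Hessians are. Monge–Ampère measures carry this argument to nonsmooth functions, and a covering lemma carries it beyond convexity.

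Random linear terms and their Jacobians are familiar from objective perturbation in differential privacy [4], where the analysis uses bounded Hessians. Conditioning on $d$ observations parallels sample compression [14] and the scenario approach to convex programs [3]. Our covering lemma adapts the cap-covering idea of Ewald, Larman and Rogers [9]. Proofs are in the appendices.

**Notation and basic assumptions.** We write $|\cdot|$ for the Euclidean norm, $\mathbb B$ for its unit ball, and $\operatorname{vol}$ for Lebesgue outer measure. The symbols $c,C$ denote positive numerical constants. The sample space $\mathcal S$ is standard Borel, all functions are jointly Borel, and probability measures are completed. We assume that $F$ is finite. The following assumption is in force through Section 3.

**Assumption 1.** There is a bounded open convex set $U\supset\mathcal X$ on which $f(\cdot;s)$ is $L(s)$-Lipschitz, with $\mathbb E[L(S)]<\infty$, and on which
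$$f(\cdot;s)=g(\cdot;s)-h(\cdot;s).$$
Here $g(\cdot;s)$ and $h(\cdot;s)$ are convex and $M(s)$-Lipschitz on $\mathbb R^d$.

## 2 Methods

We call a random vector $v$ a *$(\sigma,M)$-tilt* if $|v|\le M$ and, given the sample, $v$ has a density bounded by $1/\operatorname{vol}(\sigma\mathbb B)$. The *standard tilt* is uniform on $\sigma\mathbb B$, where $\sigma\le M$, and independent of everything else. The critical set of the tilted empirical problem is
$$
\operatorname{Crit}(v):=\Big\{x\in\mathcal X:\ v\in\frac1n\sum_{i=1}^n\big(\partial g(x;S_i)-\partial h(x;S_i)\big)+N_{\mathcal X}(x)\Big\}.
$$
It contains all local minimizers and all Clarke stationary points of $F_n-\langle v,\cdot\rangle$ on $\mathcal X$. We study three procedures, none of which needs to know $g$ or $h$.

**Tilted empirical risk minimization.** Return any local minimizer of $F_n-\langle v,\cdot\rangle$ on $\mathcal X$ or, more generally, any $x\in\mathcal X$ satisfying
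$$DF_n(x)[u]\ge\langle v,u\rangle\quad\text{for all }u\in T_{\mathcal X}(x).\tag{1}$$
Every such point lies in $\operatorname{Crit}(v)$ and satisfies
$$\operatorname{stat}(x)\le|v|+\Delta_n(x).\tag{2}$$

**Tilted model-based methods.** Suppose $f(\cdot;s)$ is $\rho(s)$-weakly convex, so that $f(\cdot;s)+\frac{\rho(s)}2|\cdot|^2$ is convex. Following [2, 6, 8], a *model* is a convex function $f_x(\cdot;s)\le f(\cdot;s)+\frac{\rho(s)}2|\cdot-x|^2$ with $f_x(x;s)=f(x;s)$ and $\emptyset\ne\partial f_x(x;s)\subset\partial f(x;s)$. The linear, truncated, prox-linear and proximal models all qualify. Draw $v$ once, draw indices $i_k$ independently and uniformly from $\{1,\dots,n\}$, and iterate
$$
x_{k+1}=\operatorname*{argmin}_{x\in\mathcal X}\Big\{f_{x_k}(x;S_{i_k})-\langle v,x\rangle+\frac1{2\alpha_k}|x-x_k|^2\Big\}.\tag{3}
$$

**One tilted proximal step.** Suppose the losses are $\rho$-weakly convex for a constant $\rho>0$. Given the output $y\in\mathcal X$ of any method run on the sample, draw a standard tilt and return
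$$
\hat x=\operatorname*{argmin}_{x\in\mathcal X}\big\{F_n(x)-\langle v,x\rangle+\rho|x-y|^2\big\}.\tag{4}
$$

Two examples indicate the scope of Assumption 1.

**Example 1** (Weakly convex losses). Fix $x_0\in\mathcal X$ and let $D=\operatorname{diam}U$. On $U$, take $h=\frac{\rho(s)}2|\cdot-x_0|^2$ and $g=f+h$. Extend both convexly to $\mathbb R^d$ without increasing their Lipschitz constants. Then $M(s)=L(s)+\rho(s)D$, and $\operatorname{Crit}(v)$ is exactly the set of points satisfying (1). This covers the phase retrieval and matrix completion losses of [2].

**Example 2** (Neural networks). Locally, differences of convex functions are closed under sums, products, maxima and composition [12]. A network with ReLU or $C^2$ activations and a finite convex or $C^2$ loss therefore has the required decomposition. The constant $M(s)$ may be large, but our bounds depend only on its logarithm.

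## 3 Generalization and its consequences

Without a tilt, a global minimizer of a convex empirical risk can be far from stationary. The following is a planar version of a construction of Feldman [10]; see also [21].

**Example 3** (Failure without a tilt). Let $W$ consist of $N=10\cdot2^n$ equally spaced unit vectors in $\mathbb R^2$, and fix $\theta\in(\cos\frac{2\pi}N,1)$. Let $S$ be a uniformly random subset of $W$, let $\mathcal X=2\mathbb B$, and set
$$f(x;S)=\max\Big\{0,\ \max_{w\in S}\langle w,x\rangle-\theta\Big\}.$$
With probability at least $1-e^{-10}$, some $w\in W$ belongs to no $S_i$. This $w$ minimizes $F_n$. But $F(x)=\frac12(\langle w,x\rangle-\theta)$ near $w$, so $\operatorname{stat}(w)=\frac12$.

The point $w$ is also critical up to an error $|v|$ for every tilted problem. This is why our results concern exact critical points.

### 3.1 A transfer principle for critical points

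We first name the events that are unlikely at each fixed point, even after $d$ observations are chosen adversarially.

**Definition 1.** A Borel set $\mathcal E\subset\mathbb R^d\times\mathcal S^n$ is *$\delta$-rare* if
$$\mathbb P\big((x,S_{1:n})\in\mathcal E\ \big|\ S_I=s_I\big)\le\delta$$
for every $x$, every index set $I$ with $|I|\le d$, and all values $s_I$. The probability is over the remaining observations.

Our main theorem says that rare events remain unlikely on the whole critical set.

**Theorem 1.** *Let $v$ be a $(\sigma,M)$-tilt and let $\mathcal E$ be $\delta$-rare. Then*
$$
\mathbb P\big(\exists\,x\in\operatorname{Crit}(v):\ (x,S_{1:n})\in\mathcal E\big)\le\Big(\frac{560\,dM}{\sigma}\Big)^d\delta+n\,\mathbb P(M(S)>M).
$$

The critical points thus behave like a fixed list of $(560dM/\sigma)^d$ candidates, although $\mathcal E$ need have no regularity in $x$. Hoeffding's inequality gives a first consequence.

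**Corollary 1.** *Let $M(s)\le M$, let $v$ be a $(\sigma,M)$-tilt, and let $\ell:\mathcal X\times\mathcal S\to[0,1]$ be any Borel function. With probability at least $1-\delta$,*
$$
\sup_{x\in\operatorname{Crit}(v)}\Big|\frac1n\sum_{i=1}^n\ell(x;S_i)-\mathbb E[\ell(x;S)]\Big|\le\frac dn+\sqrt{\frac{d\log(560dM/\sigma)+\log(2/\delta)}{2n}}.
$$

The statistic $\ell$ may be unrelated to $f$, discontinuous everywhere, or of infinite VC dimension. Classification errors and coverage probabilities are examples.

### 3.2 A uniform law on the critical set

Applying Theorem 1 to directional derivatives restores the uniform law at the points where optimization needs it.

**Theorem 2.** *Let $v$ be a $(\sigma,M)$-tilt.*

*(a) If $L(s)\le L$ and $M(s)\le M$, then with probability at least $1-\delta$,*
$$
\sup_{x\in\operatorname{Crit}(v)}\Delta_n(x)\le CL\sqrt{\frac{d\log(2dM/\sigma)+\log(1/\delta)}n}.
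$$

*(b) If only $\mathbb E[L(S)^2]\le L^2$ and $\mathbb E[M(S)]\le M$, then*
$$
\mathbb E\sup_{x\in\operatorname{Crit}(v)}\Delta_n(x)\le CL\sqrt{\frac{d\log(2dnM/\sigma)}n}.
$$

Take the standard tilt with $\sigma=L/\sqrt n$, enlarging $M$ if necessary. By (2), every local minimizer of the tilted empirical risk then has $\operatorname{stat}(x)=\widetilde O(L\sqrt{d/n})$. Little tuning is needed, since shrinking $\sigma$ by any fixed power of $n$ changes the bound only by a constant factor.

The next result shows that the rate is optimal up to the logarithm, and that the logarithm is needed in Theorem 2.

**Proposition 1.** *Let $d\ge2$, $n\ge1$ and $\mathcal X=\mathbb B$.*

*(a) There is a loss with $L(s),M(s)\le3$ such that every estimator $\hat x$ satisfies, for some $P$,*
$$\mathbb P\big(\operatorname{stat}(\hat x)\ge c\min\{1,\sqrt{d/n}\}\big)\ge\tfrac14 .$$

*(b) Let $K\ge8$ and $t=c\min\{1,\sqrt{d\log K/n}\}$. There is a problem with $3$-Lipschitz losses and $8K$-Lipschitz gradients for which the following holds with probability at least $c$. For every $|v|\le t/2$, the tilted empirical risk has a local minimizer $x$ with $\operatorname{stat}(x)=t$ and $\Delta_n(x)\ge t/2$.*

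In part (b) we have $M\le CK$, so it matches Theorem 2(a) when $\sigma\le t/2$ and $K\ge d/\sigma$. Letting $K\to\infty$ shows that Lipschitz continuity alone cannot replace Assumption 1.

### 3.3 Consequences for model-based methods

For weakly convex problems, Asi and Duchi [2, Prop. 1] show that bounded model-based iterates approach the stationary set, provided that the stationary values have measure zero. A tilt makes that hypothesis automatic and gives convergence to a single point. Theorem 2 then certifies this point for the population.

**Corollary 2.** *Let the losses be weakly convex, with $\mathbb E[L(S)^2]\le L^2$ and $\mathbb E[L(S)+\rho(S)D]\le M$. Run iteration (3) with any model, the standard tilt, and stepsizes satisfying $\sum_k\alpha_k=\infty$ and $\sum_k\alpha_k^2<\infty$. Then $x_k$ converges almost surely to a point $x_\infty$, and*
$$
\mathbb E\operatorname{dist}\big(0,\partial F(x_\infty)+N_{\mathcal X}(x_\infty)\big)\le\sigma+CL\sqrt{\frac{d\log(2dnM/\sigma)}n}.
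$$

With the proximal model we need not pass to the limit. Let $F_{n,\lambda}(y)=\min_{x\in\mathcal X}\{F_n(x)+\frac\lambda2|x-y|^2\}$ be the empirical Moreau envelope.

**Corollary 3.** *Let the losses be $\rho$-weakly convex with $L(s)\le L$, and set $M=L+\sigma+2\rho D$. For any $y\in\mathcal X$, possibly depending on the sample, the point (4) satisfies*
$$
\operatorname{dist}\big(0,\partial F(\hat x)+N_{\mathcal X}(\hat x)\big)\le|\nabla F_{n,2\rho}(y)|+3\sigma+CL\sqrt{\frac{d\log(2dM/\sigma)+\log(1/\delta)}n}
$$
*with probability at least $1-\delta$.*

After $k$ suitably tuned stochastic subgradient steps on the sample, the first term is $O(k^{-1/4})$ in expectation [6]. One exact proximal step thus converts this surrogate guarantee into true stationarity, without new data.

## 4 Sharp rates for convex problems

For convex losses, a localized form of the argument removes the logarithm. Fix any norm $\|\cdot\|$, with dual norm $\|\cdot\|_*$, dual unit ball $\mathbb B_*$, and dual distance $\operatorname{dist}_*$. Let
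$$\hat x_n=\operatorname*{argmin}_{x\in\mathcal X}\{F_n(x)-\langle v,x\rangle\},$$
where $v$ is uniform on $\sigma\mathbb B_*$ and independent of the sample. The minimizer is almost surely unique, because the convex conjugate of the constrained objective is differentiable almost everywhere.

**Theorem 3.** *Let each $f(\cdot;s)$ be convex on $\mathbb R^d$ and $L$-Lipschitz in $\|\cdot\|$. For all $t\ge CL\sqrt{d/n}$,*
$$
\mathbb P\Big(\operatorname{dist}_*\big(v,\partial F(\hat x_n)+N_{\mathcal X}(\hat x_n)\big)>t\Big)\le\Big(1+\frac t\sigma\Big)^d\exp\Big(-\frac{cnt^2}{L^2}\Big).
$$
*In particular, if $\sigma=L\sqrt{d/n}$, then with probability at least $1-\delta$,*
$$
\operatorname{dist}_*\big(0,\partial F(\hat x_n)+N_{\mathcal X}(\hat x_n)\big)\le CL\sqrt{\frac{d+\log(1/\delta)}n}.
$$

No better bound holds for all norms. Some dependence on dimension is necessary even in the Euclidean norm, in contrast with guarantees for the Moreau envelope.

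**Proposition 2.** *(a) For $\|\cdot\|=\|\cdot\|_\infty$, there is a family of convex $2$-Lipschitz problems on which every estimator has worst-case error*
$$\mathbb E\operatorname{dist}_*\big(0,\partial F(\hat x)+N_{\mathcal X}(\hat x)\big)\ge c\min\{1,\sqrt{d/n}\}.$$

*(b) For the Euclidean norm and $d\ge2^n$, every estimator has $\operatorname{stat}(\hat x)\ge\frac12$ with probability at least $\frac12$ on some convex $1$-Lipschitz problem.*

For convex Euclidean problems at constant accuracy, these results leave the optimal sample size between order $\log d$ and order $d$. We do not close this gap.

We finish with the limiting distribution. The asymptotic normality result in [2, Cor. 2] requires smooth losses and a positive definite Hessian. Without these, rates and limit laws for $\hat x_n$ vary from problem to problem [13]. When we measure error through the population subdifferential, a single law covers all of them.

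**Theorem 4.** *Let each $f(\cdot;s)$ be convex on $\mathbb R^d$, with a square-integrable Lipschitz constant on each bounded set. Suppose $F$ has a unique minimizer $x^\star$ on $\mathcal X$ and is differentiable at $x^\star$. Fix $\tau>0$ and let the tilt $v_n$ be uniform on $\tau n^{-1/2}\mathbb B$. Then there are $w_n\in\partial F(\hat x_n)+N_{\mathcal X}(\hat x_n)$ with*
$$
w_n=v_n-\big(\nabla F_n(x^\star)-\nabla F(x^\star)\big)+o_P(n^{-1/2}).
$$
*Consequently, $\sqrt n\,(w_n-v_n)$ converges in distribution to $Z\sim\mathsf N\big(0,\operatorname{Cov}(\nabla f(x^\star;S))\big)$.*

Thus $\hat x_n$ exactly minimizes the *population* objective tilted by $w_n$. The theorem needs no growth condition and no constraint qualification.

In the classical case, $x^\star$ is interior and $F$ is $C^2$ near $x^\star$ with $\nabla^2F(x^\star)\succ0$. Then $\sqrt n(\hat x_n-x^\star)$ converges in distribution to $\nabla^2F(x^\star)^{-1}(Z+\tau V)$, where $V$ is independent of $Z$ and uniform on $\mathbb B$. As $\tau\downarrow0$, this recovers the optimal covariance in [2].

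## Appendix A. Technical lemmas

For a finite convex function $\psi$ on $\mathbb R^d$, write $\partial\psi(E)=\bigcup_{x\in E}\partial\psi(x)$. The *Monge–Ampère measure* $\operatorname{MA}(\psi)(E)=\operatorname{vol}(\partial\psi(E))$ is a Radon measure, and it is weakly continuous under locally uniform convergence of $\psi$. If $\psi$ is $C^2$, it has density $\det\nabla^2\psi$.

We use the following standard fact (see [5]). The *mixed* measures
$$
\operatorname{MA}(\psi_1,\dots,\psi_d)=\frac1{d!}\sum_{\emptyset\ne J\subset\{1,\dots,d\}}(-1)^{d-|J|}\operatorname{MA}\Big(\sum_{j\in J}\psi_j\Big)
$$
of finite convex functions are nonnegative, and
$$
\operatorname{MA}\Big(\sum_{i=0}^n\psi_i\Big)=\sum_{i_1,\dots,i_d=0}^n\operatorname{MA}(\psi_{i_1},\dots,\psi_{i_d}).\tag{5}
$$
For smooth functions, this is the expansion of a determinant in mixed discriminants, which are nonnegative on positive semidefinite matrices. The general case follows by weak continuity.

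**Lemma 1** (Decoupling). *Let $\psi_0$ and $\psi(\cdot;s)$ be finite convex functions, and let $\Psi=\psi_0+\sum_{i=1}^n\psi(\cdot;S_i)$. If $\mathcal E$ is $\delta$-rare and $A\subset\mathbb R^d$ is a fixed Borel set, then*
$$
\mathbb E\big[\operatorname{MA}(\Psi)(\{x\in A:(x,S_{1:n})\in\mathcal E\})\big]\le\delta\,\mathbb E\big[\operatorname{MA}(\Psi)(A)\big].
$$

*Proof.* Each term $\mu$ in the expansion (5) of $\operatorname{MA}(\Psi)$ is a nonnegative measure that depends only on $S_I$, for an index set with $|I|\le d$. The dependence is measurable by weak continuity. Integrating first over the other observations, Tonelli's theorem gives
$$\mathbb E\int_A\mathbf 1\{(x,S_{1:n})\in\mathcal E\}\,d\mu(x)\le\delta\,\mathbb E[\mu(A)].$$
Sum over the terms. ∎

The next lemma is a nonsmooth substitute for the inequality $|\det(A-B)|\le\det(A+B)$, valid for positive semidefinite $A,B$. It uses two facts about a convex body $K\subset\mathbb R^d$ [18].

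- The Rogers–Shephard inequality gives $\operatorname{vol}(K-K)\le4^d\operatorname{vol}(K)$.
- If $\bar z$ is the centroid of $K$, then $\bar z-\frac1d(K-\bar z)\subset K$. Hence an affine function $a\ge0$ on $K$ satisfies $\max_Ka\le(d+1)a(\bar z)$.

**Lemma 2** (Covering). *For finite convex functions $G,H$ on $\mathbb R^d$ and any Borel set $E$,*
$$
\operatorname{vol}\Big(\bigcup_{x\in E}\big(\partial G(x)-\partial H(x)\big)\Big)\le(112\,d)^d\operatorname{MA}(G+H)(E).
$$

*Proof.* It suffices to treat compact $E$. Open sets then follow by exhaustion, and Borel sets by outer regularity. We may also assume that $\Psi=G+H$ is strongly convex. Indeed, adding $\eta|\cdot|^2$ to both $G$ and $H$ leaves the left side unchanged. It moves the compact set $\partial\Psi(E)$ into its $O(\eta)$-neighborhood, and we can let $\eta\downarrow0$.

Define
$$\phi_x(z)=\Psi^*(z)+\Psi(x)-\langle z,x\rangle\ge0 .$$
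The $\epsilon$-subdifferential is $\partial_\epsilon\Psi(x)=\{\phi_x\le\epsilon\}$. Fix $\epsilon>0$. For $x\in E$, these convex bodies lie in a common bounded set. Each contains a ball of a fixed positive radius, because $\nabla\Psi^*$ is Lipschitz.

Let $\bar z_x$ be the centroid of $\partial_\epsilon\Psi(x)$, and let $K_x=\frac12(\bar z_x+\partial_\epsilon\Psi(x))$. Choose a maximal family $x_1,\dots,x_N\in E$ for which the sets $K_{x_j}$ are pairwise disjoint. It is finite by the preceding paragraph.

Fix $x\in E$. By maximality, there are $j$ and $z_0\in K_x\cap K_{x_j}$. The function $a=\phi_{x_j}-\phi_x+\epsilon$ is affine and nonnegative on $\partial_\epsilon\Psi(x)$, and $a(z_0)\le2\epsilon$. Since $z_0$ is the midpoint of $\bar z_x$ and a point of $\partial_\epsilon\Psi(x)$, we get $a(\bar z_x)\le4\epsilon$. The centroid bound gives $a\le4(d+1)\epsilon$ on $\partial_\epsilon\Psi(x)$. Therefore
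$$\phi_{x_j}(z)\le k\epsilon\quad\text{for all }z\in\partial\Psi(x),\qquad k:=4d+3.$$

Now take $p\in\partial G(x)$ and $q\in\partial H(x)$. Then
$$
\phi_{x_j}(p+q)=\big[G(x_j)-G(x)-\langle p,x_j-x\rangle\big]+\big[H(x_j)-H(x)-\langle q,x_j-x\rangle\big].
$$
Both brackets are nonnegative, so each is at most $k\epsilon$. This says that $p\in A_j:=\partial_{k\epsilon}G(x_j)$ and $q\in B_j:=\partial_{k\epsilon}H(x_j)$. Hence the sets $A_j-B_j$ cover the set in the lemma.

It remains to bound their volumes. The set $A_j-B_j$ lies in a translate of $(A_j+B_j)-(A_j+B_j)$, and $A_j+B_j\subset\partial_{2k\epsilon}\Psi(x_j)$. By convexity of $\phi_{x_j}$, the last set lies in the dilation of $\partial_\epsilon\Psi(x_j)$ by the factor $2k$ about any zero of $\phi_{x_j}$. Thus
$$\operatorname{vol}(A_j-B_j)\le4^d(2k)^d\,2^d\operatorname{vol}(K_{x_j})\le(112d)^d\operatorname{vol}(K_{x_j}).$$
The $K_{x_j}$ are disjoint subsets of the compact set $\bigcup_{x\in E}\partial_\epsilon\Psi(x)$, which decreases to $\partial\Psi(E)$ as $\epsilon\downarrow0$. Sum over $j$ and let $\epsilon\downarrow0$. ∎

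**Lemma 3.** *Suppose $T(x,s_{1:n})$ changes by at most $a$ when one observation changes, and $\mathbb P(T(x,S_{1:n})>t)\le\delta$ for every $x$. Then $\{T>t+da\}$ is $\delta$-rare.*

*Proof.* Replacing the at most $d$ fixed observations by independent draws from $P$ changes $T$ by at most $da$. ∎

## Appendix B. Proof of Theorem 1

Write $g_i=g(\cdot;S_i)$, $h_i=h(\cdot;S_i)$ and $\chi_i=\mathbf 1\{M(S_i)\le M\}$. Set
$$
G=3M\operatorname{dist}(\cdot,\mathcal X)+\frac1n\sum_i\chi_ig_i,\qquad H=\frac1n\sum_i\chi_ih_i .
$$
Except with probability $n\mathbb P(M(S)>M)$, all $\chi_i$ equal one. On that event, let $x\in\operatorname{Crit}(v)$. The normal vector in the definition of $\operatorname{Crit}(v)$ has norm at most $|v|+2M\le3M$. It is therefore a subgradient of $3M\operatorname{dist}(\cdot,\mathcal X)$ at $x$, and so $v\in\partial G(x)-\partial H(x)$.

Let $E=\{x:(x,S_{1:n})\in\mathcal E\}$. The density bound on $v$, Lemma 2 and Lemma 1 give
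$$
\mathbb P\Big(v\in\bigcup_{x\in E}(\partial G(x)-\partial H(x))\Big)
\le\frac{(112d)^d\,\mathbb E[\operatorname{MA}(G+H)(E)]}{\operatorname{vol}(\sigma\mathbb B)}
\le\frac{(112d)^d\,\delta\,\mathbb E[\operatorname{MA}(G+H)(\mathbb R^d)]}{\operatorname{vol}(\sigma\mathbb B)}.
$$
The function $G+H$ is $5M$-Lipschitz, so its Monge–Ampère measure has total mass at most $\operatorname{vol}(5M\mathbb B)$. The theorem follows. ∎

Corollary 1 follows as well. By Hoeffding's inequality and Lemma 3, a deviation larger than $d/n+t$ is $2e^{-2nt^2}$-rare.

## Appendix C. Proof of Theorem 2 and its corollaries

### C.1 Proof of Theorem 2

For $x\in\mathcal X$, the map $u\mapsto Df(x;s)[u]$ is $L(s)$-Lipschitz and vanishes at zero. Dominated convergence gives $DF(x)[u]=\mathbb E[Df(x;S)[u]]$.

**Part (a).** Since $\Delta_n\le2L$, we may assume $d\le n$. For fixed $x$, symmetrization and Dudley's entropy bound over $u\in\mathbb B$ give $\mathbb E\Delta_n(x)\le CL\sqrt{d/n}$. Changing one observation changes $\Delta_n(x)$ by at most $2L/n$. By McDiarmid's inequality and Lemma 3, the event
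$$\Delta_n(x)>CL\sqrt{d/n}+2Ld/n+t\tag{6}$$
is $\exp(-nt^2/(2L^2))$-rare. Choose $t$ so that this equals $\delta(560dM/\sigma)^{-d}$, and apply Theorem 1.

**Part (b).** Set
$$\kappa=d\log(1680\,dn^3M/\sigma)+\log(2n),\qquad b=L\sqrt{n/\kappa}.$$
Define $\Delta_n^b$ as $\Delta_n$, but for the loss $f(\cdot;s)\mathbf 1\{L(s)\le b\}$. For all $x$,
$$
\Delta_n(x)\le\Delta_n^b(x)+\frac1n\sum_iL(S_i)\mathbf 1\{L(S_i)>b\}+\mathbb E\big[L(S)\mathbf 1\{L(S)>b\}\big].
$$
The last two terms do not depend on $x$, and their expected sum is at most $2L^2/b=2L\sqrt{\kappa/n}$.

Take a $\frac1n$-net of $\mathbb B$ with at most $(3n)^d$ points. Restricting $u$ to the net changes $\Delta_n^b$ by at most $2b/n$. For fixed $x$ and $u$, the summands are bounded by $b$ and have second moment at most $L^2$. By Bernstein's inequality, their average deviates from its mean by more than $CL\sqrt{\kappa/n}$ with probability at most $2e^{-\kappa}$.

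Since $2bd/n\le2L\sqrt{\kappa/n}$, Lemma 3 shows that $\{\Delta_n^b>C'L\sqrt{\kappa/n}\}$ is $2(3n)^de^{-\kappa}$-rare, for a numerical constant $C'$. Apply Theorem 1 with $n^2M$ in place of $M$. By the choice of $\kappa$ and Markov's inequality, this event occurs somewhere on $\operatorname{Crit}(v)$ with probability at most $2/n$. As $\Delta_n^b\le2b$ always, it contributes at most $4b/n\le4L/\sqrt n$ to the expectation. Finally, $\kappa\le Cd\log(2dnM/\sigma)$. ∎

### C.2 Proof of Corollary 2

Condition on the sample, and choose $\lambda$ larger than the weak convexity constant of $F_n$. The map $\Theta=\nabla F_{n,\lambda}:\mathbb R^d\to\mathbb R^d$ is Lipschitz, and $x\in\operatorname{Crit}(v)$ if and only if $\Theta(x+v/\lambda)=v$. By the area formula, almost every $v$ has finitely many preimages under $\Theta$ in a given bounded set. Hence $\operatorname{Crit}(v)$ is almost surely finite.

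Now condition on $v$ as well. Iteration (3) is a model-based method for $F_n-\langle v,\cdot\rangle$, with bounded iterates, bounded subgradients and finitely many stationary values. The convergence result recalled in Section 3.3 ([2, Prop. 1]; see also [8]) gives $\operatorname{dist}(x_k,\operatorname{Crit}(v))\to0$ almost surely. Moreover,
$$|x_{k+1}-x_k|\le\alpha_k\big(\max_iL(S_i)+\sigma\big)\to0 .$$
The iterates therefore converge to one point of this finite set. That point satisfies (1), so (2) and Theorem 2(b) apply. ∎

### C.3 Proof of Corollary 3

Consider the auxiliary loss $f(\cdot;s)+\rho|\cdot-x_0|^2$. It is convex and satisfies Assumption 1 with $h=0$ and constant $M$. The vector $w=v+2\rho(y-x_0)$ is a $(\sigma,M)$-tilt, and $\hat x$ is critical for the auxiliary problem tilted by $w$. Apply Theorem 1 to this problem and to the rare event (6) for the original loss. This bounds $\Delta_n(\hat x)$ as in Theorem 2(a).

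Let $\bar x$ solve (4) with $v=0$. By $\rho$-strong convexity, $|\hat x-\bar x|\le\sigma/\rho$. Also $2\rho|\bar x-y|=|\nabla F_{n,2\rho}(y)|$. Hence the vector
$$v-2\rho(\hat x-y)\in\partial F_n(\hat x)+N_{\mathcal X}(\hat x)$$
has norm at most $|\nabla F_{n,2\rho}(y)|+3\sigma$. Adding $\Delta_n(\hat x)$ gives the claim. ∎

## Appendix D. Proofs for convex problems

### D.1 A localized volume bound

Let $\iota_{\mathcal X}$ denote the convex indicator of $\mathcal X$.

**Lemma 4.** *Let $\varphi(\cdot;s)$ be convex and $\Lambda(s)$-Lipschitz in $\|\cdot\|$, with $\Lambda(s)\le b$ and $\mathbb E[\Lambda(S)^2]\le\omega^2$. Let $r$ be $\iota_{\mathcal X}$ plus a linear function. Set $\Phi=r+\mathbb E\varphi(\cdot;S)$ and $\Phi_n=r+\frac1n\sum_i\varphi(\cdot;S_i)$. Let $x_n(w)$ minimize $\Phi_n-\langle w,\cdot\rangle$; it is unique for almost every $w$. Then for $R>0$ and $t\ge C(\omega\sqrt{d/n}+bd/n)$,*
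$$
\mathbb E\operatorname{vol}\big\{w\in R\mathbb B_*:\operatorname{dist}_*(w,\partial\Phi(x_n(w)))>t\big\}\le\operatorname{vol}\big((R+t)\mathbb B_*\big)\,e^{-cn\min\{t^2/\omega^2,\,t/b\}}.
$$

*Proof.* First suppose that $\varphi$ is smooth, and replace $r$ by a smooth strongly convex function. Then $\nabla\Phi_n$ is a bijection of $\mathbb R^d$. Let $e(x)=\nabla\Phi_n(x)-\nabla\Phi(x)$, so that $\|e(x)\|_*\le2b$.

Apply Bernstein's inequality on a $\frac12$-net of the unit ball of $\|\cdot\|$, which has at most $5^d$ points, and then use Lemma 3. If the constant $C$ in the statement is large enough, we obtain
$$\{\|e(x)\|_*>2^jt\}\ \text{ is }\ e^{-2^j\kappa}\text{-rare for every }j\ge0,\tag{7}$$
where $\kappa=c'n\min\{t^2/\omega^2,t/b\}\ge10d$ and $c'$ is a numerical constant.

Let $A_y=\{x:\|\nabla\Phi(x)\|_*\le y\}$ and $m(y)=\mathbb E[\operatorname{MA}(\Phi_n)(A_y)]$. This is finite because $e$ is bounded. Split $A_y$ according to whether $\|e\|_*\le t$. The gradient $\nabla\Phi_n$ maps the first part into $(y+t)\mathbb B_*$. By (7) and Lemma 1, the second part has expected measure at most $m(y)/2$. Therefore
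$$m(y)\le2\operatorname{vol}\big((y+t)\mathbb B_*\big).\tag{8}$$

The volume we must bound is the $\operatorname{MA}(\Phi_n)$-measure of $\{x:\|\nabla\Phi_n(x)\|_*\le R,\ \|e(x)\|_*>t\}$. The part of this set where $2^jt<\|e\|_*\le2^{j+1}t$ lies in $A_{R+2^{j+1}t}$. By Lemma 1, (7) and (8), the expected volume is at most
$$
\operatorname{vol}\big((R+t)\mathbb B_*\big)\sum_{j\ge0}2\cdot2^{(j+2)d}e^{-2^j\kappa}\le\operatorname{vol}\big((R+t)\mathbb B_*\big)\,e^{-\kappa/2}.
$$

For the general case, mollify $\varphi$ at scale $\eta$, which preserves convexity and Lipschitz constants. Replace $\iota_{\mathcal X}$ by $\eta|\cdot|^2$ plus the mollification of $\operatorname{dist}(\cdot,\mathcal X)/\eta$ at scale $\eta^2$. Denote the resulting objects by a superscript $\eta$.

As $\eta\downarrow0$, the functions $\Phi^\eta$ converge to $\Phi$ pointwise on $\mathcal X$, and $\liminf\Phi^\eta(x^\eta)\ge\Phi(x)$ whenever $x^\eta\to x$. The same holds for $\Phi_n$. The penalty forces $x_n^\eta(w)$ to approach $\mathcal X$, so $x_n^\eta(w)\to x_n(w)$ whenever the latter is unique. Passing to the limit in the subgradient inequality, every cluster point of $\nabla\Phi^\eta(x_n^\eta(w))$ lies in $\partial\Phi(x_n(w))$.

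Consequently, $\operatorname{dist}_*(w,\partial\Phi(x_n(w)))>t$ implies $\|w-\nabla\Phi^\eta(x_n^\eta(w))\|_*>t$ for all small $\eta$. Fatou's lemma completes the proof. ∎

### D.2 Proof of Theorem 3

The distance in the theorem never exceeds $2L$, so we may assume $t\le2L$. With $C\ge2$, this forces $d\le n$. Apply Lemma 4 with $\varphi=f$, $r=\iota_{\mathcal X}$, $\omega=b=L$ and $R=\sigma$, and divide by $\operatorname{vol}(\sigma\mathbb B_*)$. This is the first claim.

For the second, write $t=y\sigma$ with $\sigma=L\sqrt{d/n}$. The bound becomes $(1+y)^de^{-cdy^2}$, which is at most $e^{-cdy^2/2}$ once $y$ exceeds a numerical constant. Choose $y$ accordingly and use $\|v\|_*\le\sigma$. ∎

### D.3 Proof of Theorem 4

For each coordinate vector $u$, the variable $Df(x^\star;S)[u]+Df(x^\star;S)[-u]$ is nonnegative and has mean zero. Thus $f(\cdot;S)$ is almost surely differentiable at $x^\star$. Let $\xi_n=\nabla F_n(x^\star)-\nabla F(x^\star)$, which is $O_P(n^{-1/2})$. Since $F_n\to F$ uniformly on $\mathcal X$ almost surely and $v_n\to0$, we have $\hat x_n\to x^\star$ in probability.

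Let $\Lambda_a(s)$ be the Lipschitz constant on $x^\star+a\mathbb B$ of the convex remainder
$$Q(x;s)=f(x;s)-f(x^\star;s)-\langle\nabla f(x^\star;s),x-x^\star\rangle .$$
Upper semicontinuity of the subdifferential and dominated convergence give $\mathbb E[\Lambda_a(S)^2]\to0$ as $a\downarrow0$. Fix $\omega>0$, and choose $a$ with $\mathbb E[\Lambda_a(S)^2]\le\omega^2$. With $b=\omega\sqrt n$, square integrability gives
$$n\,\mathbb P(\Lambda_a(S)>b)\to0,\qquad\mathbb E\big[\Lambda_a(S)\mathbf 1\{\Lambda_a(S)>b\}\big]=o(n^{-1/2}).\tag{9}$$

If $\Lambda_a(s)\le b$, let $\varphi(\cdot;s)$ be a convex $\Lambda_a(s)$-Lipschitz extension of $Q(\cdot;s)$ from the ball to $\mathbb R^d$. Otherwise, let $\varphi(\cdot;s)=0$. Take $r=\iota_{\mathcal X}+\langle\nabla F(x^\star),\cdot\rangle$, and define $\Phi$ and $\Phi_n$ as in Lemma 4.

With probability tending to one, $\hat x_n$ is interior to the ball and all $\Lambda_a(S_i)\le b$. On this event, $F_n+\iota_{\mathcal X}-\langle v_n,\cdot\rangle$ and $\Phi_n-\langle v_n-\xi_n,\cdot\rangle$ agree near $\hat x_n$ up to a constant. By convexity, $\hat x_n=x_n(v_n-\xi_n)$. By (9), every element of $\partial\Phi(\hat x_n)$ is within $o(n^{-1/2})$ of $\partial F(\hat x_n)+N_{\mathcal X}(\hat x_n)$.

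Given the sample, $v_n-\xi_n$ is uniform on a ball of radius $\tau/\sqrt n$. Fix $K,\epsilon>0$, and apply Lemma 4 with $R=(K+\tau)/\sqrt n$ and $t=\epsilon/\sqrt n$. Its hypothesis holds when $\omega\le\epsilon/(2Cd)$. We obtain
$$
\begin{aligned}
\limsup_n\mathbb P\Big(&\sqrt n\operatorname{dist}\big(v_n-\xi_n,\ \partial F(\hat x_n)+N_{\mathcal X}(\hat x_n)\big)>2\epsilon\Big)\\
&\le\limsup_n\mathbb P(\sqrt n|\xi_n|>K)+\Big(\frac{K+\tau+\epsilon}\tau\Big)^de^{-c\min\{\epsilon^2/\omega^2,\ \epsilon/\omega\}}.
\end{aligned}
$$
Let $\omega\downarrow0$ and then $K\to\infty$. Taking $w_n$ to be the nearest point gives the expansion, and the central limit theorem for $\xi_n$ gives the last claim. ∎

## Appendix E. Proofs of lower bounds

### E.1 Proof of Proposition 1

**Part (a).** Choose a set $W$ of unit vectors with pairwise inner products at most $\frac12$ and $|W|\ge\max\{4,e^{cd}\}$. The functions $\psi_w(x)=(\langle w,x\rangle-0.9|x|)_+$ are positive on pairwise disjoint open cones. Hence, for $A\subset W$,
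$$\sum_{w\in A}\psi_w=m_A-0.9|\cdot|,\qquad m_A(x):=\max\Big\{0.9|x|,\ \max_{w\in A}\langle w,x\rangle\Big\}.$$
For $0<t\le\frac12$, define
$$
f(x;A)=\frac t{20}|x|+\frac12\sum_{w\in W}\psi_w(x)-\sum_{w\in A}\psi_w(x)=\Big(\frac t{20}+0.45\Big)|x|+\frac12m_W(x)-m_A(x).
$$
This loss satisfies Assumption 1 with $L,M\le3$.

Let $A$ contain each $w$ independently with probability $\frac12$, except that a hidden $w^\star$ has probability $\frac12+t$. Then $F=\frac t{20}|\cdot|-t\psi_{w^\star}$. At the origin, $F$ decreases at rate $t/20$ in the direction $w^\star$. At any other point with $\psi_{w^\star}(x)=0$, it decreases at rate $t/20$ toward the origin. So any point with $\operatorname{stat}(x)<t/20$ identifies $w^\star$.

For uniformly random $w^\star$, the sample carries mutual information at most $4nt^2$ about it. If $4nt^2\le\frac14\log|W|$, Fano's inequality shows that identification fails with probability at least $\frac14$. Take $t=c\min\{1,\sqrt{d/n}\}$.

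**Part (b).** Choose $N\ge(K/4)^d$ points $c_j\in\frac12\mathbb B$ at mutual distance at least $2/K$. Let $\phi(y)=(1-|y|^2)_+^2$, and let $S$ be uniform on $\{\pm1\}^N$. Set
$$f(x;s)=tx_1-\frac1K\sum_js_j\,\phi(K(x-c_j)).$$
The bumps have disjoint interiors, $\phi$ is $2$-Lipschitz, and $\nabla\phi$ is $8$-Lipschitz. Also $F(x)=tx_1$.

The empirical means $\bar s_j$ are independent. Since $\log N\ge\frac13d\log K$, the standard lower bound on binomial tails gives $\mathbb P(\bar s_j>2t)\ge c/N$ when the constant in $t$ is small. So with probability at least a numerical constant, some $\bar s_j$ exceeds $2t$.

For that $j$ and any $|v|\le t/2$, the tilted objective is smaller at $c_j$ than anywhere on the sphere of radius $1/K$ around $c_j$. It therefore has a local minimizer inside this sphere. There $\nabla F_n=v$, while $\nabla F=te_1$. ∎

### E.2 Proof of Proposition 2

**Part (a).** Let $\mathcal X=[-1,1]^d$ and $f(x;s)=\frac1d\sum_jq(x_j)-\langle s,x\rangle$, where $q(y)=y^2/2$ for $|y|\le1$ and $q(y)=|y|-\frac12$ otherwise. For $\theta\in\{\pm t\}^d$ with $t\le\frac12$, let $S=\pm e_j$ with probability $(1\pm\theta_j)/(2d)$. The loss is $2$-Lipschitz in $\|\cdot\|_\infty$, and
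$$\operatorname{dist}_*\big(0,\nabla F(x)+N_{\mathcal X}(x)\big)=\|x-\theta\|_1/d.$$
The sample distributions for two values of $\theta$ that differ in one coordinate have Kullback–Leibler divergence at most $Cnt^2/d$. For $t=c\min\{1,\sqrt{d/n}\}$, Assouad's lemma gives worst-case expected error at least a constant multiple of $t$.

**Part (b).** We adapt an example of Shalev-Shwartz et al. [19]. Let $\mathcal X=\mathbb B$, and draw $\theta$ uniformly from $[0,d^{-1/2}]^d$. An observation is a pair $(A,\theta_A)$, where $A$ is a uniformly random set of coordinates. The loss is $|(x-\theta)_A|$.

We have $F(\theta)=0$, and $F(x)\ge\frac12|x-\theta|$ by Jensen's inequality. By convexity, $\operatorname{stat}(x)\ge\frac12$ for all $x\ne\theta$. If $d\ge2^n$, then with probability at least $1-e^{-1}$ some coordinate of $\theta$ is never observed. On that event, $\hat x\ne\theta$ almost surely. ∎
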